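\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The exponential factor in the size of reverse-free codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A code is reverse-free if no two of its words carry two distinct letters on the same two positions in opposite orders. The largest density of such a code among repetition-free words of length $k$ is known to be $k^{-k/2}e^{O(k)}$. We show that it is always at least $k^{-k/2}$, with no error term, and that it is at most $1.152^k k^{-k/2}$ for long words over large alphabets. For permutations, the base of the exponential factor lies between $1.169$ and $\sqrt2+o(1)$. For words with repetitions, we extend the known estimates to all lengths and alphabet sizes.
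\end{abstract}

\section{Introduction}

A \emph{word} of length $k$ over $[n]=\{1,\dots,n\}$ is an element of $[n]^k$, and a \emph{code} is a set of words. There are $(n)_k=n(n-1)\cdots(n-k+1)$ \emph{repetition-free} words, that is, words with distinct letters. A code is \emph{reverse-free} if it has no words $w,w'$ with $w_i=w'_j\ne w_j=w'_i$ for some $i,j$. We write $\overline F(n,k)$ for the maximum size of a reverse-free code, and $F(n,k)$ for the maximum when only repetition-free words are allowed. Averaging over subalphabets shows that $F(n,k)/(n)_k$ is nonincreasing in $n$. Its limit is denoted by $f(k)$.

These quantities were introduced by F\"uredi, Kantor, Monti and Sinaimeri~\cite{FKMS}, who found that $f(3)=5/24$. The best general estimate we know of is due to Cibulka~\cite{Cib}: for $n\ge k$, both $F(n,k)$ and $\overline F(n,k)$ equal $n^kk^{-k/2}e^{O(k)}$. The constants in the arXiv version of that paper place $k^{1/2}f(k)^{1/k}$ between $1/e-o(1)$ and $12e^2\approx 88.7$. His application to families of pairwise reversing permutations has since been superseded by Lindzey~\cite{Lin}, whose result does not concern $F(n,k)$.

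We remove the error term from the lower bound and bring the upper bound close to it. For $0\le\alpha\le1$, let
\[
V(\alpha)=\min\Bigl\{\frac14\log\frac{4}{2-\alpha},\ 0.141+\frac{\alpha}{2}\Bigr\}.
\]

\begin{theorem}\label{thm:main}
For all $n\ge k$,
\[
(n)_k\,k^{-k/2}\le F(n,k)\le (n)_k\,k^{-k/2}\,e^{(V(k/n)+o(1))k},
\]
where $o(1)$ tends to zero as $k\to\infty$, uniformly in $n$.
\end{theorem}

The two inequalities are Claims~\ref{cl:gamma} and~\ref{cl:ub}. Since $e^{0.141}<1.152$, for large $k$ we get
\[
k^{-k/2}\le f(k)\le 1.152^k\,k^{-k/2}.
\]
For permutations there is a better construction (Claim~\ref{cl:perm}).

\begin{theorem}\label{thm:perm}
We have
\[
\bigl(\sqrt{1+1/e}-o(1)\bigr)^n\le\frac{F(n,n)}{n!\,n^{-n/2}}\le\bigl(\sqrt2+o(1)\bigr)^n .
\]
\end{theorem}

The construction in~\cite{Cib} gives $1$ in place of $\sqrt{1+1/e}=1.169\ldots$. As this number exceeds $1.152$, the true base of the exponential factor in Theorem~\ref{thm:main} has to depend on $k/n$.

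\begin{corollary}
For all large $k$, we have $F(k,k)/k!\ge1.01^kf(k)$.
\end{corollary}

When letters may repeat, we also drop the assumption $n\ge k$ (Claims~\ref{cl:gamma}, \ref{cl:blocks} and~\ref{cl:range}).

\begin{theorem}\label{thm:range}
There is an absolute constant $C$ such that for all $n\ge2$,
\begin{align*}
n^kk^{-k/2}&\le\overline F(n,k)\le C^k\,n^kk^{-k/2}&&\text{if }k\le n^2,\\
(k/n^2)^{\binom n2}&\le\overline F(n,k)\le C^{n^2}(k/n^2)^{\binom n2}&&\text{if }k\ge n^2.
\end{align*}
For $n\ge k$ and $k$ large, one can take $C=2.09$.
\end{theorem}

For fixed $n$, the order $k^{\binom n2}$ goes back, to our knowledge, to~\cite{FKMS}. The point of the second line is its uniformity in $n$.

We do not determine the exact exponential constants. The bound $f(k)\ge k^{-k/2}$ is an equality for $k\le 2$ but not for $k=3$, and we conjecture that $f(k)=k^{-k/2}e^{o(k)}$.

The elements of $[k]\times[n]$ are called \emph{entries}, and a word $w$ is identified with the set of entries $(i,w_i)$. A \emph{line} is a row or a column. A \emph{rectangle} is a set $\{i,j\}\times\{a,b\}$ with $i\ne j$ and $a\ne b$. A pair of entries is \emph{avoided} by a code if no word of the code contains both. Thus a code is reverse-free exactly when every rectangle has an avoided diagonal.

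Logarithms are natural, $H$ is entropy, $I$ is mutual information, and $z_+=\max(z,0)$.

\section{Lower Bound}\label{sec:lb}

Give every entry $x$ a cost $c(x)$. Call a word $w$ \emph{stable} if
\begin{equation}\label{eq:stable}
c(i,w_i)+c(j,w_j)<c(i,w_j)+c(j,w_i)\qquad\text{whenever }w_i\ne w_j.
\end{equation}
The stable words form a reverse-free code. We choose the costs at random. Manthey and van Rhijn~\cite{MvR} used a conditioning like the one below to bound from above the number of $2$-optimal travelling salesman tours with uniform costs. In our setting, a suitable distribution makes the calculation exact.

\begin{claim}\label{cl:gamma}
For all $n,k$, we have $\overline F(n,k)\ge n^kk^{-k/2}$. If $n\ge k$, then $F(n,k)\ge(n)_kk^{-k/2}$.
\end{claim}

\begin{proof}
Let the costs be independent with density $e^{-c}/\sqrt{\pi c}$ on $(0,\infty)$. Then $\E e^{-sc}=(1+s)^{-1/2}$, so a sum of two costs is exponential with mean $1$. Fix $w$ and condition on the costs $c_i=c(i,w_i)$. The event~\eqref{eq:stable} for the pair $i,j$ has probability $e^{-c_i-c_j}$. These events are independent if $w$ is repetition-free. In general they are increasing in the remaining costs, so by Harris's inequality~\cite{Har} the probability of their intersection is at least the product of their probabilities. Hence $w$ is stable with probability at least
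\[
\E\exp\Bigl(-(k-1)\sum_{i=1}^kc_i\Bigr)=k^{-k/2}.
\]
Both bounds follow by linearity of expectation.
\end{proof}

\begin{claim}\label{cl:blocks}
If $r=\binom n2\ge1$, then $\overline F(n,k)\ge(k/r)^r$.
\end{claim}

\begin{proof}
Give each pair $a<b$ of letters its own block of $\lfloor k/r\rfloor$ positions, and fill the block with any word $a\dots ab\dots b$. Put the letter $1$ on the unused positions. A reverse on $a,b$ would have to lie within their block, where $b$ never precedes $a$. The code has $(\lfloor k/r\rfloor+1)^r$ words.
\end{proof}

For permutations, we give cost $0$ to the incidences of a projective plane, which are the entries used in~\cite{Cib}, and random costs to some further entries. We count the stable words by a random greedy process, in the spirit of Spencer~\cite{Spe}.

Concatenation over disjoint alphabets gives $F(n,n)\ge F(r,r)F(n-r,n-r)$. Claim~\ref{cl:gamma} gives $\log F(j,j)\ge\frac j2\log j-j\ge\frac j2\log n-\sqrt{nj}$. So for $0\le r\le n$,
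\begin{equation}\label{eq:concat}
\log F(n,n)-\frac n2\log n\ge\log F(r,r)-\frac r2\log n-\sqrt{n(n-r)}.
\end{equation}

\begin{lemma}\label{lem:greedy}
For infinitely many $n$, let $B\subseteq[n]^2$ and let $\Gamma$ be a graph on $B$ containing a diagonal of every rectangle in $B$. Call the $2n$ lines of $B$ and the $|B|$ neighborhoods $\Gamma(x)$ \emph{blocks}. Let the entries of $B$ have weights $p(x)=\Theta(n^{-1/2})$. Suppose that, uniformly, every line has weight $1+o(1)$, every $\Gamma(x)$ has weight $\kappa(x)=O(1)$, and any two blocks intersect in weight $o(1)$. Then
\[
\log F(n,n)\ge\frac n2\log n-n-\sum_{x\in B}p(x)\Bigl(\log\bigl(\sqrt n\,p(x)\bigr)+\frac{\kappa(x)}2\Bigr)-o(n).
\]
\end{lemma}

\begin{proof}
Put $\phi_t(U)=1-t$ for a line $U$, and $\phi_t(\Gamma(x))=e^{-t\kappa(x)}$. The three \emph{guards} of $x$ are its row, its column and $\Gamma(x)$. Let $\rho_t(x)$ be the product of $\phi_t$ over them. Fix $\tau<1$. During the time interval $[0,\tau]$ we grow a set $M$, initially empty. An entry $x$ is added at rate $p(x)/\rho_t(x)$ as long as its guards are disjoint from $M$.

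For a collection $\Ucal$ of blocks, let $\Psi_t(\Ucal)$ be the probability that they all miss $M$ at time $t$, divided by $\prod_{U\in\Ucal}\phi_t(U)$. Let $\eps_j(t)=\limsup_n\max_{|\Ucal|\le j}|\Psi_t(\Ucal)-1|$. We show that $\eps_j(t)=0$.

Let $\Ucal_x$ be $\Ucal$ together with the guards of $x$. Apart from entries of total weight $o(1)$, an entry $x\in\bigcup\Ucal$ lies in just one $U\in\Ucal$ and has $\Gamma(x)\notin\Ucal$. Such an $x$ has one guard in $\Ucal$ if $U$ is a line, and none otherwise. Put $\beta_U=1/(1-t)$ for lines and $\beta_U=1$ for neighborhoods. Since $-\phi_t'(U)/\phi_t(U)=\beta_Up(U)+o(1)$, differentiation gives
\[
\Psi_t'(\Ucal)=\sum_{U\in\Ucal}\beta_U\sum_{x\in U}p(x)\bigl(\Psi_t(\Ucal)-\Psi_t(\Ucal_x)\bigr)+o(1).
\]
So there is a constant $C$, independent of $j$, with $\eps_j\le C^j$ and $\eps_j(t)\le\eps_j(t_0)+Cj\int_{t_0}^t\eps_{j+3}$. If all $\eps_j(t_0)$ vanish, then $r$ iterations give
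\[
\eps_j(t)\le C^{j+3r}\bigl(C(j+3r)(t-t_0)\bigr)^r/r!\,.
\]
This tends to $0$ as $r\to\infty$ whenever $3eC^4(t-t_0)<1$. Starting from $t_0=0$, finitely many such steps cover $[0,\tau]$.

In particular, the guards of $x$ miss $M$ with probability $(1+o(1))\rho_t(x)$. Hence the final set has $\E|M|=(\tau+o(1))n$. The joint density of $M$ and its arrival times $t_x$ is $\exp(-\int_0^\tau R_t\,dt)\prod_{x\in M}p(x)/\rho_{t_x}(x)$, where $R_t$ is the total rate at time $t$. The times lie in $[0,1]$, so their differential entropy given $M$ is at most $0$. Thus $H(M)$ is at least the expected negative logarithm of the density, which yields
\[
H(M)-\frac{\E|M|}2\log n\ge\int_0^\tau\sum_xp(x)\Bigl(1-\log\bigl(\sqrt n\,p(x)\bigr)+2\log(1-t)-t\kappa(x)\Bigr)dt-o(n).
\]
By subadditivity and concavity, the set of lines met by $M$ has entropy at most $2n$ times the binary entropy of $\tau+o(1)$. Given this set, the possible values of $M$ form a reverse-free set of permutations of length $|M|$. Apply~\eqref{eq:concat} with $r=|M|$, take expectations, and let $\tau\to1$.
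\end{proof}

\begin{lemma}\label{lem:root}
There is a measure $\mu$ on $[0,\infty)$ with Laplace transform $\Phi(z)=(1+e^{-z}/z)^{1/2}$.
\end{lemma}

\begin{proof}
Let $g=0$ on $(-\infty,0)$ and $g=1$ on $[0,1]$, and continue $g$ by $g'(t)=-g(t-1)$. Then $g(t)=2-t$ on $[1,2]$. Suppose that there is a first $t>2$ with $|g(t)|=1$. Then $g(t)g'(t)\ge0$, so $g$ has a zero $t_0\in[t-1,t]$. As $g$ is $1$-Lipschitz on $[0,t]$, we get $|g(t)|\le\int_{t_0-1}^{t_0}|g|\le1/2$, a contradiction. Hence $|g|\le1$, and so $1-g(t)+g(t-1)\ge0$ for $t\ge0$. The Laplace transform of this last function is
\[
\frac1z-\frac{1-e^{-z}}{z+e^{-z}}=-\frac{2\Phi'(z)}{\Phi(z)}.
\]
By induction and the Leibniz rule, $(-1)^j\Phi^{(j)}\ge0$ on $(0,\infty)$ for all $j$. Bernstein's theorem~\cite[Section XIII.4]{Fel} states that every such function is the Laplace transform of a measure.
\end{proof}

The convolution $\mu*\mu$ is a unit atom at $0$ plus Lebesgue measure on $[1,\infty)$. Therefore $\mu(\{0\})=1$ and $\mu\le\mu*\mu$. In particular, $\mu$ has no other atom and no mass in $(0,1)$.

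\begin{claim}\label{cl:perm}
We have $F(n,n)\ge n!\,n^{-n/2}\bigl(\sqrt{1+1/e}-o(1)\bigr)^n$.
\end{claim}

\begin{proof}
By~\eqref{eq:concat} and the prime number theorem, we may assume that $n=q^2+q+1$ with $q$ prime. Let $A\subseteq[n]^2$ be the set of incidences of a projective plane of order $q$. It has $q+1$ entries in every line and contains no rectangle. Fix $T>1$ and put
\[
Z=\int_{[0,T]}e^{-c}\,d\mu(c),\qquad\bar c=\frac1Z\int_{[0,T]}ce^{-c}\,d\mu(c).
\]
The entries of $A$ get cost $0$. Every other entry independently gets a cost in $(0,T]$ according to the measure $\mu/\sqrt n$, and is discarded with the remaining probability. Let $B$ be the set of entries with a cost, and let $p(x)=e^{-c(x)}/(Z\sqrt n)$. Let $\Gamma$ consist of the more expensive diagonal of each rectangle in $B$. Almost surely there are no ties.

By Chernoff bounds, the following hold with probability $1-o(1)$. Every line of $B$ has $O(\sqrt n)$ entries and weight $1+o(1)$, and $\sum p(x)c(x)=(\bar c+o(1))n$. Two rows have entries in at most $\log^2n$ common columns, and vice versa. Consequently, two blocks share at most $\log^4n$ entries.

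Also with probability $1-o(1)$, each entry $(i,a)$ lies in $O(\sqrt n)$ rectangles $\{i,j\}\times\{a,b\}$ of $B$. To see this, expose column $a$, which leaves $O(\sqrt n)$ choices of $j$. For each $j$, only one $b$ has $(i,b),(j,b)\in A$. The number of rectangles with $(i,b)\in A$ and $(j,b)\notin A$ is binomial with mean $O(\sqrt n)$. After exposing all rows but $i$, the number with $(i,b)\notin A$ is a sum of independent terms bounded by $\log^2n$, with total mean $O(\sqrt n)$. Chernoff bounds apply in both cases. So $\kappa(x)=O(1)$, and the hypotheses of Lemma~\ref{lem:greedy} hold.

At most $(1+o(1))n^{4-r/2}$ quadruples $(i,j,a,b)$ have $r\le3$ prescribed corners in $A$. Summing over the set of corners that lie in $A$, we obtain
\[
\E\sum_xp(x)\kappa(x)\le\frac{(1+o(1))n}{Z^2}\iint_{[0,T]^2}e^{-c-c'}(\mu*\mu)\bigl([0,c+c')\bigr)\,d\mu(c)\,d\mu(c')=(2\bar c+o(1))n,
\]
because $(\mu*\mu)([0,s))=s$ for $s=0$ and for $s\ge1$. By Markov's inequality, for fixed $\eps>0$ the sum is at most $2(\bar c+\eps)n$ with probability bounded away from $0$. Lemma~\ref{lem:greedy} now gives
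\[
\log F(n,n)\ge\frac n2\log n-n+(\log Z-\eps-o(1))n.
\]
Finally, $Z\to\Phi(1)=\sqrt{1+1/e}$ as $T\to\infty$.
\end{proof}

\section{Upper Bound}\label{sec:ub}

We begin with a weighted version of the Cauchy--Schwarz count of $4$-cycles used in~\cite{Cib}. Each rectangle is counted with the weight of its lighter diagonal.

\begin{lemma}\label{lem:count}
Let $(q_{ia})$ be a nonnegative $r\times c$ matrix with sum $\sigma>0$, and let $\Ncal\subseteq[r]^2$. Then
\begin{multline*}
\Bigl(\sum_{(i,j)\notin\Ncal}\sum_{a,b}\min(q_{ia}q_{jb},\,q_{ib}q_{ja})\Bigr)^{1/2}\\
\ge\sqrt{\frac2e}\,\frac{\sigma^2}{rc}\exp\Bigl(-\frac1\sigma\sum_{i,a}q_{ia}\log q_{ia}\Bigr)-\frac1r\sum_{(i,j)\in\Ncal}\sum_a\sqrt{q_{ia}q_{ja}}.
\end{multline*}
\end{lemma}

\begin{proof}
By homogeneity, assume $\sigma=1$. Let $\zeta$ be a random complex number with real part $1/2$ whose imaginary part is Cauchy with scale $1/2$. For $y,z>0$,
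\[
\E\,y^\zeta z^{\bar\zeta}=\sqrt{yz}\,e^{-|\log(y/z)|/2}=\min(y,z).
\]
Set $0^\zeta=0$, $Q=\sum_{i,a}q_{ia}^\zeta$ and $G_{ij}=\sum_aq_{ia}^\zeta q_{ja}^{\bar\zeta}$. The sum on the left of the lemma equals $\E\sum_{(i,j)\notin\Ncal}|G_{ij}|^2$. Two applications of Cauchy--Schwarz give
\[
\frac{|Q|^2}c\le\sum_a\Bigl|\sum_iq_{ia}^\zeta\Bigr|^2=\sum_{i,j}G_{ij}\le r\Bigl(\sum_{(i,j)\notin\Ncal}|G_{ij}|^2\Bigr)^{1/2}+\sum_{(i,j)\in\Ncal}\sum_a\sqrt{q_{ia}q_{ja}}.
\]
After taking $L^2$ norms in $\zeta$, it remains to show that $\E|Q|^4\ge2e^{2H(q)-1}$.

List the products $q_{ia}q_{jb}$ as $y_1\ge y_2\ge\cdots$. Then $\E|Q|^4=\sum_{l,l'}\min(y_l,y_{l'})=\sum_l(2l-1)y_l$. This is twice the mean of the probability density equal to $y_l$ on $[l-1,l)$, whose entropy is $2H(q)$. A density on $[0,\infty)$ with mean $m$ has entropy at most $1+\log m$, and the bound follows.
\end{proof}

Here is the plan of the proof. We pass to a regular random word and reveal its letters in random order. Avoided pairs make the entropy of the next letter decrease, and Lemma~\ref{lem:count} shows that there are many of them. Using the lemma afresh at each step would be wasteful, so we track how the total weight of the avoided pairs can fall. For pairs whose rows overlap little and whose columns overlap little, the weight is essentially constant. If only the rows overlap little, the weight depends on a bounded amount of information per column, and symmetrically for columns. The main point, Claim~\ref{cl:add}, is that the three corresponding losses of entropy add up.

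The first step refines the shrinking procedure of Cibulka~\cite{Cib}, which is based on a method of Raz~\cite{Raz}. We replace the procedure by one extremal choice, which also controls variances. For a random word $X$, write $p(x)=\Pr(x\in X)$ and $B=\{x:p(x)>0\}$. Let $\deg x$ be the number of entries of $B$ that form with $x$ a pair avoided by the support of $X$.

\begin{lemma}\label{lem:reg}
Let $k\le n^2$, $\omega=n/\sqrt k$ and $0<\eps\le1$. Let $\Fcal\subseteq[n]^k$ be nonempty and reverse-free. There are a set $R$ of $k'$ rows and a random word $X$ on $R$, whose values are restrictions of words of $\Fcal$ that agree outside $R$, such that
\begin{enumerate}
\item[(a)] $\log|\Fcal|-k\log\omega\le H(X)-k'\log\omega-(k-k')/\eps^2+2\eps k$;
\item[(b)] $H(X)-k'\log\omega\le C_0k\log(2/\eps)$;
\item[(c)] $1/C_\eps\le\omega p(x)\le C_\eps$ and $\deg x\le C_\eps\omega$ for all $x\in B$;
\item[(d)] $\Var\sum_{x\in X}\psi(x)\le(C_\eps/\omega)\sum_{x\in B}\psi(x)^2$ for all $\psi\colon B\to\mathbb R$.
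\end{enumerate}
Here $C_0$ is absolute and $C_\eps$ depends only on $\eps$.
\end{lemma}

\begin{proof}
Consider triples $(R,\Gcal,\xi)$, where $R\subseteq[k]$, the words of the nonempty set $\Gcal\subseteq\Fcal$ agree outside $R$, and $\xi\colon[k]\times[n]\to[-\eps,\eps]$. Give $w\in\Gcal$ the weight $\exp\sum_{i\in R}\xi(i,w_i)$, and let $Z$ be the total weight. Let $X$ be the restriction to $R$ of a word drawn proportionally to its weight. Put $m=|B|/(k\omega)$, $\theta=\eps^{-2}$ and $\gamma=2e^{\theta+1}/\eps$. Choose a triple maximizing
\[
\log Z+|R|(\theta-\log\omega)+\frac{\eps k}{1+m}-\frac\gamma{2\omega}\sum_x\xi(x)^2.
\]
Comparison with $([k],\Fcal,0)$ gives (a), since $\log Z\le H(X)+\eps k$.

Removing $j$ entries from $B$ raises the third term by at least $jz$, where $z=\eps/(\omega(1+m)^2)\le1$. Let $x\in B$. If $p(x)<1$, we could discard the words containing $x$, so $\log(1-p(x))+z\le0$. In any case $p(x)\ge z/2$. We could also keep only the words containing $x$ and remove the row of $x$ from $R$. Therefore
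\begin{equation}\label{eq:pin}
\log(\omega p(x))+z\deg x\le\theta+1.
\end{equation}

Suppose that $m\ge2$. By convexity, the rows of $B$ contain at least $k\binom{m\omega}2\ge m^2n^2/4$ pairs of entries. Two columns thus share at least $m^2/2\ge2$ rows on average, and by convexity again $B$ contains at least $m^4n^2/32$ rectangles. Each has an avoided diagonal, so some $x$ has $\deg x\ge m^3\omega/16$. Now~\eqref{eq:pin} gives
\[
\frac{\eps m^3}{16(1+m)^2}\le\theta+1+\log\frac{2(1+m)^2}\eps.
\]
Hence always $m=O(\eps^{-3})$. This proves (c). It also proves (b), as $H(X)\le k'\log(|B|/k')$.

The derivative of the maximized expression in $\xi(x)$ is $p(x)-\gamma\xi(x)/\omega$. By~\eqref{eq:pin}, it would be negative if $\xi(x)=\eps$ and positive if $\xi(x)=-\eps$. So $\xi$ is an interior point, and the Hessian in $\xi$ is negative semidefinite. This is (d).
\end{proof}

\begin{claim}\label{cl:range}
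The upper bounds in Theorem~\ref{thm:range} hold with an absolute constant $C$. Moreover, $\overline F(n,k)\le\binom{n+k-1}kF(k,k)$.
\end{claim}

\begin{proof}
For $k\le n^2$, use (a) and (b) with $\eps=1$.

Let $k>n^2$ and $r=\binom n2$. Join two words of a reverse-free code $\Fcal$ if they differ in exactly one position. Given a word and letters $a\ne b$, at most one neighbor arises by changing an $a$ to $b$, since two such neighbors have a reverse. So there are at most $r|\Fcal|$ edges, and some position accounts for at most $r|\Fcal|/k$ of them. Deleting this position leaves at least $(1-r/k)|\Fcal|$ distinct words. By induction, $\overline F(n,k)\le\binom kr\overline F(n,n^2)$, which is of the required form.

For the last statement, split the code according to the multiplicities of the letters. Within one class, replace the occurrences of each letter $a$, from left to right, by new letters $a_1,a_2,\dots$. The result is a reverse-free set of permutations of $k$ letters.
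\end{proof}

For $n\ge k$, we have $k!\binom{n+k-1}k\le(4n/e)^k$. Since $4\sqrt2/e<2.09$, the last sentence of Theorem~\ref{thm:range} will follow from Theorem~\ref{thm:main}.

We call a random repetition-free word $X\in[n]^k$ \emph{$L$-regular} if its support is reverse-free, $k\le n\le Lk$, and
\begin{enumerate}
\item[(R1)] $1/L\le\sqrt k\,p(x)\le L$ and $\deg x\le L\sqrt k$ for all $x\in B$;
\item[(R2)] $\Var\sum_{x\in X}\psi(x)\le L\sum_xp(x)\psi(x)^2$ for all $\psi$;
\item[(R3)] $\sum_iH(X_i)\le H(X)+Lk$.
\end{enumerate}
Until the end of Claim~\ref{cl:entropy}, $X$ is $L$-regular and implied constants may depend on $L$. Other dependencies are shown by subscripts.

Let $N(i,j)$ be the number of columns in which both rows $i$ and $j$ have an entry of $B$. Define $N(a,b)$ for columns in the same way. Every line has $p$-weight at most $1$, and so has $O(\sqrt k)$ entries in $B$. A rectangle meeting a line has an avoided diagonal with one end on that line. By (R1), for every $i$ and $a$,
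\begin{equation}\label{eq:codeg}
\sum_jN(i,j)^2=O(k),\qquad\sum_bN(a,b)^2=O(k).
\end{equation}

We equip $B$ with the probability measure $p/k$. Integrals over $B$, inner products and norms refer to this measure, and $\|\cdot\|$ is the $L^2$ norm. Let $\Gamma$ be the graph of avoided pairs of entries of $B$ in distinct rows. The \emph{operator} of a subgraph $\Delta\subseteq\Gamma$ is
\[
K_\Delta u(x)=\sum_{y:\,xy\in\Delta}p(y)u(y).
\]
It is self-adjoint and $K_\Delta1=O(1)$, so its norm on $L^1$ is $O(1)$.

A random function $u\colon B\to[0,\infty)$ is \emph{$C$-tame} if $\E u=1$ pointwise, $\E\int u\log u\le C$, and $\Var\ip u\psi\le C\|\psi\|^2/k$ for every $\psi$. Averaging over the parts of a fixed partition of $B$ preserves this property. For $T>1$, a $C$-tame function satisfies
\begin{equation}\label{eq:tail}
\E\int u\,1_{u>T}\le(C+1)/\log T.
\end{equation}

The next lemma is a mean-field estimate for operators with few large eigenvalues. See Eldan~\cite{Eld} and Jain, Koehler and Risteski~\cite{JKR} for results of this kind on spin systems.

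\begin{lemma}\label{lem:flat}
Let $\Delta\subseteq\Gamma$ consist of diagonals of rectangles $\{i,j\}\times\{a,b\}\subseteq B$ with $N(i,j)\le M$ and $N(a,b)\le\eta\sqrt k$, and let $K=K_\Delta$. Let $u,u'$ be $C$-tame. Let $0\le v\le u$ and $0\le v'\le u'$, with $\E\int(u-v)$ and $\E\int(u'-v')$ at most $\varrho$. Then
\begin{align*}
\E\ip v{Kv'}&\ge\ip1{K1}-\varphi_C(\varrho+M\sqrt\eta),\\
\E\ip v{Kv'}&\le\ip1{K1}+T\varphi_C(M\sqrt\eta)\qquad\text{if }v\le T.
\end{align*}
Here $\varphi_C$ depends only on $C$ and $L$, and $\varphi_C(z)\to0$ as $z\to0$. The same holds with rows and columns interchanged.
\end{lemma}

\begin{proof}
In $\Delta$, an entry has at most $M$ neighbors in any row and at most $\eta\sqrt k$ in any column. Two entries in columns $b$ and $b'$ have at most $MN(b,b')$ common neighbors. Fix one of the $O(k^2)$ edges $xy$, with $y$ in column $b$. By Cauchy--Schwarz and~\eqref{eq:codeg}, the number of closed $4$-walks beginning with $x,y$ is at most
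\[
M\sum_{(j,b')\in\Delta(x)}N(b,b')\le M\Bigl(L\sqrt k\cdot\eta\sqrt k\sum_{b'}N(b,b')^2\Bigr)^{1/2}=O(M\sqrt\eta\,k).
\]
Each walk contributes $O(k^{-2})$ to $\tr K^4$, so $\tr K^4=O(M\sqrt\eta\,k)$. Expanding in eigenfunctions of $K$ gives $\E\|K^2(u'-1)\|^2\le C\tr K^4/k=O_C(M\sqrt\eta)$.

For $S\ge2$, write $u'-1=g+g'$ with $g'=(u'-S)_+$. Since $-1\le g\le S$,
\[
\|Kg\|^2=\ip g{K^2(u'-1)}-\ip{K^2g}{g'}\le S\|K^2(u'-1)\|+O(\|g'\|_1).
\]
Also $\|Kg'\|_1=O(\|g'\|_1)$. Using~\eqref{eq:tail} with $S$ large, we see that $\E\|K(u'-1)\|_1$ tends to $0$ with $M\sqrt\eta$, at a rate depending only on $C$ and $L$.

The upper bound now follows from $\ip v{Kv'}\le\ip v{Ku'}\le\ip u{K1}+T\|K(u'-1)\|_1$. For the lower bound, use
\[
\ip v{Kv'}\ge\ip{\min(v,S)}{K1}-S\|K(v'-1)\|_1.
\]
The right side has expectation at least $\ip1{K1}-O_C(1/\log S+S\varrho)-S\,\E\|K(u'-1)\|_1$. We let $S$ grow slowly as $\varrho+M\sqrt\eta\to0$.
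\end{proof}

Let $\pi$ be a uniformly random ordering of the rows, independent of $X$, and let $W_s=X_{\pi(s)}$. All entropies and mutual informations below are conditioned on $\pi$. For a nonempty $J\subseteq[k]$ and a function $Y$ of $(\pi,X)$, define
\[
u_{J,Y}(i,a)=\frac k{|J|}\,1_{i\in\pi(J)}\,\frac{\Pr(X_i=a\mid\pi,Y)}{p(i,a)}.
\]

\begin{observation}\label{obs:reveal}
The function $u=u_{J,Y}$ has the following properties.
\begin{enumerate}
\item[(i)] $\int u=1$ and $\E\int u\log u=\log(k/|J|)+|J|^{-1}\sum_{s\in J}I(W_s;Y)$.
\item[(ii)] Suppose that $|J|\ge\tau k$, and that $Y$ consists of some $W_s$ with $s\notin J$ and of a variable with at most $e^{Ck}$ values. Then $u$ is $O_{C,\tau}(1)$-tame.
\item[(iii)] Suppose that $J'$ is equal to or disjoint from $J$, and that $Y$ is unchanged when $\pi$ is reordered within $J$ or within $J'$. Then for distinct $s\in J$ and $s'\in J'$,
\[
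k\,I(W_s;W_{s'}\mid Y)\ge\E\ip{u_{J,Y}}{K_\Gamma u_{J',Y}}.
\]
\end{enumerate}
\end{observation}

\begin{proof}
Part (i) and the identity $\E u=1$ follow from the definition. In (ii), property (R3) gives
\[
\sum_{s\in J}H(W_s\mid Y)\ge H(X)-\sum_{s\notin J}H(W_s)-Ck\ge\sum_{s\in J}H(W_s)-(L+C)k,
\]
which bounds $\E\int u\log u$. Further, $k\ip u\psi$ is a conditional expectation of $\frac k{|J|}\sum_{i\in\pi(J)}\psi(i,X_i)$. Given $X$, this variable has mean $\sum_{x\in X}\psi(x)$ and variance at most $\tau^{-1}\sum_{x\in X}\psi(x)^2$. By (R2), its variance is at most $(L+\tau^{-1})k\|\psi\|^2$.

If a joint distribution vanishes on a set of mass $z$ under the product of its marginals, then its mutual information is at least $-\log(1-z)\ge z$. For (iii), apply this to the avoided pairs in two rows, conditionally on $(\pi,Y)$, and average over the two rows.
\end{proof}

Fix a small $\tau>0$. For an integer $0\le s\le(1-\tau)k$, write
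\[
t=s/k,\qquad J=\{s+1,\dots,k\},\qquad u=u_{J,(W_1,\dots,W_s)}.
\]
These functions are $C$-tame for some $C=O_\tau(1)$. Take a large $T$, put $M=T^2$ and $\hat u=\min(u,T)$, and choose $\eta>0$ so that both $M\sqrt\eta$ and $T\varphi_C(M\sqrt\eta)$ are at most $1/T$. In Claims~\ref{cl:cells}--\ref{cl:add} and in the proof of Claim~\ref{cl:entropy}, $o(1)$ is a quantity that vanishes when first $k\to\infty$ and then $T\to\infty$, uniformly in $s$, $n$ and $X$. Thus $\E\int(u-\hat u)=o(1)$.

Among the avoided diagonals of rectangles $\{i,j\}\times\{a,b\}\subseteq B$, let $\Gamma_1$ contain those with $N(i,j)\le M$, and $\Gamma_2$ those with $N(a,b)\le M$. Let $\Gamma_0=\Gamma_1\cap\Gamma_2$. Write $K_l$ for the operator of $\Gamma_l$, and put $\kappa=\ip1{K_01}$.

The next claim uses the spectral form of the weak regularity argument of Frieze and Kannan~\cite{FK}.

\begin{claim}\label{cl:cells}
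We have $\E\ip{\hat u}{K_0\hat u}=\kappa+o(1)$. Moreover, each column of $B$ and each row of $B$ can be partitioned into $O_{T,\tau}(1)$ cells so that the following holds. If $\Pi_1$ averages over the column cells, $\Pi_2$ averages over the row cells, and $v_l=\Pi_l\hat u$, then
\[
\E\ip{\hat u}{K_l\hat u}\ge\E\ip{v_l}{K_lv_l}-o(1)\qquad(l=1,2).
\]
\end{claim}

\begin{proof}
The first statement is Lemma~\ref{lem:flat} with $M/\sqrt k$ in place of $\eta$. For the second, we treat $l=1$, the other case being symmetric. Write $K_1=K'+K''$, where $K''$ is the operator of the edges with $N(a,b)>\eta\sqrt k$. By~\eqref{eq:codeg}, these edges join each column to $O(\eta^{-2})$ others.

Consider a block $K''_{ab}$ of $K''$, acting from functions on column $b$ to functions on column $a$, with the norms $(\sum p\psi^2)^{1/2}$. Its kernel is bounded by $1$, and both columns have weight at most $1$. So its Hilbert--Schmidt norm is at most $1$. For $\delta>0$, at most $\delta^{-2}$ singular values exceed $\delta$, and their unit right singular vectors are bounded by $1/\delta$ pointwise. Partition column $b$ so that all these vectors, for all $a$, vary by at most $\delta$ on each cell. Every block of $K''-K''\Pi_1$ then has norm at most $2\delta$, and the whole operator has norm $O(\delta\eta^{-2})$. We choose $\delta$ to make this at most $T^{-3}$. It follows that
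\[
|\ip{\hat u}{K''\hat u}-\ip{v_1}{K''v_1}|\le2/T.
\]
Finally, Lemma~\ref{lem:flat} for the tame functions $u$ and $\Pi_1u$ gives $\E\ip{\hat u}{K'\hat u}\ge\ip1{K'1}-o(1)$ and $\E\ip{v_1}{K'v_1}\le\ip1{K'1}+o(1)$.
\end{proof}

Let $H_s=H(W_{s+1}\mid W_1,\dots,W_s)$. Put $\alpha=\alpha_1=k/n$ and $\alpha_2=1$, and define
\begin{align*}
h&=H_0-\log(n/\sqrt k),&D_s&=H_0-H_s+\log(1-\alpha t)-\kappa t,\\
\chi_l&=\frac{\alpha_l}{1-\alpha_lt},&d_l&=\E\int v_l\log v_l+\log(1-\alpha_lt).
\end{align*}
The numbers $h$ and $\kappa$ are $O(1)$, while $D_s$ and $d_l$ are $O_\tau(1)$ by tameness.

\begin{claim}\label{cl:step}
We have
\[
k(D_{s+1}-D_s)\ge\sum_{l=1}^2\bigl(e^{2h-2d_l-1}-\kappa-\chi_l/2\bigr)_+-o(1).
\]
\end{claim}

\begin{proof}
Let $m_a$ be the sum of $pu$ over column $a$, and let $\chi=k^{-1}\E\sum_am_a^2$. The $m_a$ add up to $k$ and vanish on the $s$ columns already used, so $\chi\ge\chi_1$. Any two entries in one column form an avoided pair. These pairs contribute $\chi-\E\int pu^2$ to $\E\ip u{K_\Gamma u}$. The subtracted term is $o(1)$ by (R1), \eqref{eq:tail} and $pu\le1/\tau$.

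Put $\gamma_l=\E\ip{\hat u}{K_l\hat u}$. By symmetry, $H_s-H_{s+1}=I(W_{s+1};W_{s+2}\mid W_1,\dots,W_s)$. Observation~\ref{obs:reveal}(iii) gives $k(H_s-H_{s+1})\ge\chi+\gamma_1+\gamma_2-\gamma_0-o(1)$. As $\gamma_0=\kappa+o(1)$, we get
\begin{equation}\label{eq:step}
k(D_{s+1}-D_s)\ge(\gamma_1-\gamma_0+\chi-\chi_1)+(\gamma_2-\gamma_0)-o(1).
\end{equation}
Both brackets are nonnegative.

Apply Lemma~\ref{lem:count} to the matrix $pv_1$ on all $k$ rows and the $n-s$ unused columns. Let $\Ncal$ consist of the pairs with $i=j$ or $N(i,j)>M$. By~\eqref{eq:codeg}, we have $\sum_{\Ncal}N(i,j)=O(k^{3/2}+k^2/M)$, so the last term in the lemma is $O(T+T\sqrt k/M)=o(1)\sqrt k$. On the left, the terms with $a\ne b$ add up to at most $2k\ip{v_1}{K_1v_1}$, because every rectangle has an avoided diagonal. Those with $a=b$ add up to at most $\sum_am_a^2$. With $\sigma=\int v_1$ and $y=\int v_1\log(\sqrt k\,pv_1)$, we obtain
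\[
\Bigl(2\ip{v_1}{K_1v_1}+\frac1k\sum_am_a^2\Bigr)^{1/2}\ge\sqrt{\frac2e}\,\frac\alpha{1-\alpha_1t}\,\sigma^2e^{-y/\sigma}-o(1).
\]
Here $\E\sigma=1-o(1)$ and $\E v_1\le1$ pointwise. The function $\log(\sqrt k\,p)$ is bounded and has integral $\log\alpha-h$. Hence
\[
\E y=\log\alpha-h+d_1-\log(1-\alpha_1t)+o(1).
\]
The function $\sigma^2e^{-y/\sigma}$ is convex in $(\sigma,y)$, being the square of the positive convex function $\sigma e^{-y/(2\sigma)}$. Jensen's inequality on both sides and Claim~\ref{cl:cells} give
\[
\gamma_1+\chi/2\ge e^{2h-2d_1-1}-o(1).
\]

Now apply the lemma to the transpose of $pv_2$, on all $n$ columns and the $k-s$ unrevealed rows. The factor $k^2/(rc)$ becomes $\alpha/(1-\alpha_2t)$, and the squares of the row sums of $pv_2$ add up to at most $k\chi_2$. The same calculation gives $\gamma_2+\chi_2/2\ge e^{2h-2d_2-1}-o(1)$. Substitute both bounds into~\eqref{eq:step} and use $\chi\ge\chi_1$.
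\end{proof}

\begin{claim}\label{cl:add}
We have $D_s\ge d_1+d_2-o(1)$ and $d_2\ge-o(1)$.
\end{claim}

\begin{proof}
The function $v_2$ is supported on a set of measure $1-t$, and $\E\int v_2=1-o(1)$. So the second inequality follows from Jensen's inequality. By Observation~\ref{obs:reveal}(i), the first is equivalent to
\begin{equation}\label{eq:add}
\E\int u\log u\ge\E\int v_1\log v_1+\E\int v_2\log v_2+\kappa t-o(1).
\end{equation}

We first show that $\E\int v_1v_2\le1+o(1)$. The row cells of $p$-weight below $k^{-1/4}$ have total measure $O_{T,\tau}(k^{-1/4})$. They contribute $o(1)$, since $v_1v_2\le T^2$. Let $\Pi$ be the projection that agrees with $\Pi_2$ on the other row cells and is zero on these. A row cell and a column cell share at most one entry. Writing $U_1(x)$ and $U_2(x)$ for the column cell and the row cell of $x$, we get
\[
\|\Pi\Pi_1\|_{\mathrm{HS}}^2=\sum_{x:\,p(U_2(x))\ge k^{-1/4}}\frac{p(x)}{p(U_2(x))}\cdot\frac{p(x)}{p(U_1(x))}=O_{T,\tau}(k^{3/4}).
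\]
The rank of $\Pi\Pi_1$ is $O_{T,\tau}(k)$, so its singular values add up to $O_{T,\tau}(k^{7/8})$. The singular value decomposition and tameness now yield
\[
\E\ip{\Pi_1u}{\Pi u}=\ip1{\Pi1}+\E\ip{\Pi\Pi_1(u-1)}{u-1}\le1+O_{T,\tau}(k^{-1/8}).
\]
As $\hat u\le u$, this proves the bound on $\E\int v_1v_2$.

Let $\delta=1/\log T$, and let $g_l(x)$ be the least multiple of $\delta$ greater than $v_l(x)$. The variable $Z=(g_1,g_2)$ has at most $\exp(O_{T,\tau}(k))$ values. It depends only on the set of revealed entries, and not on their order. Put $\bar u=u_{J,Z}=\E(u\mid\pi,Z)$. From $z\log z\ge z\log g+z-g$ we obtain
\[
\E\int\bar u\log\bar u\ge\E\int u\log(g_1g_2)+1-\E\int g_1g_2\ge\sum_{l=1}^2\E\int u\log g_l-o(1).
\]
Since $g_l$ is constant on cells, $\int u\log g_l\ge\int v_l\log v_l-\log(1/\delta)\int(u-\hat u)$. By~\eqref{eq:tail}, it follows that
\begin{equation}\label{eq:coarse}
\E\int\bar u\log\bar u\ge\sum_{l=1}^2\E\int v_l\log v_l-o(1).
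\end{equation}

To recover the term $\kappa t$, we reveal the first $s$ letters again, this time knowing $Z$ in advance. By Observation~\ref{obs:reveal}(i) and the chain rule,
\[
\E\int u\log u-\E\int\bar u\log\bar u=\sum_{r=0}^{s-1}I(W_k;W_{r+1}\mid Y_r),\qquad Y_r=(Z,W_1,\dots,W_r).
\]
Let $r\le s-k/T$ and $J'=\{r+1,\dots,s\}$. By Observation~\ref{obs:reveal}(ii), the functions $u_{J,Y_r}$ and $u_{J',Y_r}$ are tame with a constant independent of $k$. By (iii), the corresponding term is at least $k^{-1}\E\ip{u_{J,Y_r}}{K_0u_{J',Y_r}}$. Lemma~\ref{lem:flat}, with $\varrho=0$ and $M/\sqrt k$ in place of $\eta$, bounds this below by $(\kappa-o(1))/k$. So the sum is at least $\kappa t-o(1)$. Together with~\eqref{eq:coarse}, this is~\eqref{eq:add}.
\end{proof}

\begin{claim}\label{cl:entropy}
For every $L$ and $\eps>0$, if $k$ is large enough and $X$ is $L$-regular, then
\[
H(X)\le\log\bigl((n)_kk^{-k/2}\bigr)+(V(k/n)+\eps)k.
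\]
\end{claim}

\begin{proof}
Define $D_s$ by the same formula for all $s<k$. The chain rule gives
\begin{equation}\label{eq:chain}
H(X)=\sum_{s=0}^{k-1}H_s=\log\bigl((n)_kk^{-k/2}\bigr)+kh-\frac{\kappa(k-1)}2-\sum_{s=0}^{k-1}D_s.
\end{equation}
Let $t^*=\lfloor(1-\tau)k\rfloor/k$. Let $D$ interpolate the values $D(s/k)=D_s$ linearly on $[0,t^*]$, and let it be constant on $[t^*,1]$. Since $H_s$ is nonincreasing, $D_s\ge D(t^*)+\log\frac{1-t}{1-t^*}-\kappa$ for $t>t^*$. Hence
\begin{equation}\label{eq:riemann}
\frac1k\sum_{s=0}^{k-1}D_s\ge\int_0^1D\,dt-O(\tau)-o(1).
\end{equation}
By Claim~\ref{cl:step}, both $D'$ and $D$ are at least $-o(1)$. Therefore, if we regard $d_l$ as a function of $\lfloor kt\rfloor$, then Claims~\ref{cl:step} and~\ref{cl:add} hold for $D'(t)$ and $D(t)$ at almost all $t\le t^*$.

Below we choose a Lipschitz function $\lambda\ge0$ with $\lambda(1)=0$ and $\beta=(1+\lambda')/2\ge0$, and numbers $0\le t_2\le t_1\le1$, such that
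\begin{equation}\label{eq:dual}
\sum_{l=1}^2\int_0^{t_l}\beta\,dt=\frac12,\qquad\sum_{l=1}^2\int_0^{t_l}\lambda\,dt\le\frac12.
\end{equation}
As $D(0)=0$, integration by parts gives $\int_0^1D\,dt=\int_0^1(2\beta D+\lambda D')\,dt$. For $t\le t^*$, the two claims and the inequality $\lambda e^{z-1}\ge\beta z-\beta\log(\beta/\lambda)$ give
\begin{align*}
2\beta D+\lambda D'&\ge\sum_{l:\,t\le t_l}\Bigl(2\beta d_l+\lambda\bigl(e^{2h-2d_l-1}-\kappa-\chi_l/2\bigr)\Bigr)-o(1)\\
&\ge\sum_{l:\,t\le t_l}\Bigl(2\beta h-\lambda\kappa-\beta\log\frac\beta\lambda-\frac{\lambda\chi_l}2\Bigr)-o(1).
\end{align*}
For $t>t^*$, the left side is at least $-o(1)$, and for our choices of $\lambda$ the last sum is $O(1)$. Integrating and using~\eqref{eq:dual}, we get $\int_0^1D\,dt\ge h-\kappa/2-V_\lambda-O(\tau)-o(1)$, where
\[
V_\lambda=\sum_{l=1}^2\int_0^{t_l}\Bigl(\beta\log\frac\beta\lambda+\frac{\lambda\chi_l}2\Bigr)dt.
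\]
We take $\tau$ small, then $T$ large, and then $k$ large. By~\eqref{eq:chain} and~\eqref{eq:riemann}, the claim holds with $V_\lambda$ in place of $V(k/n)$.

First take $\lambda=\min(1/2,1-t)$ and $t_1=t_2=1/2$. Then~\eqref{eq:dual} holds, and
\[
V_\lambda=\frac14\int_0^{1/2}(\chi_1+\chi_2)\,dt=\frac14\log\frac4{2-\alpha}.
\]

Next put $a=7/12$ and $b=\sqrt{2/7}$. Take $\lambda=(1-t)-a(1-t)^2$, so that $\beta=a(1-t)$, and let $t_1=1$ and $t_2=1-b$. The two sums in~\eqref{eq:dual} are $a(2-b^2)/2=1/2$ and $(2-b^2)/2-a(2-b^3)/3<0.498$. Let
\[
G(z)=\int_0^zy\log\frac a{1-y}\,dy=\frac{z^2}2\log a+\frac{1-z^2}2\log(1-z)+\frac z2+\frac{z^2}4.
\]
Then $G(a)<-0.00375$ and $G(ab)>-0.01468$. Since $\lambda\chi_1\le\alpha$,
\[
V_\lambda\le\frac{2G(a)-G(ab)}a+\frac{1-b}2-\frac{a(1-b^2)}4+\frac\alpha2<0.141+\frac\alpha2.\qedhere
\]
\end{proof}

\begin{claim}\label{cl:ub}
As $k\to\infty$, we have $F(n,k)\le(n)_kk^{-k/2}e^{(V(k/n)+o(1))k}$, uniformly in $n\ge k$.
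\end{claim}

\begin{proof}
The ratio $F(n,k)/(n)_k$ is nonincreasing in $n$, and $V$ is increasing and continuous. So it suffices to treat $k\le n\le Ak$ for each fixed integer $A$.

Apply Lemma~\ref{lem:reg} with a small $\eps$ to a largest reverse-free code $\Fcal$ of repetition-free words. By Claim~\ref{cl:gamma}, $|\Fcal|\ge(\omega/e)^k$. Parts (a) and (b) then give $H(X)\ge k'\log\omega-3k$ and
\[
r:=k-k'\le\eps^2\bigl(C_0\log(2/\eps)+3\bigr)k\le\eps k.
\]
Together with (c) and (d), this shows that $X$ is an $L$-regular word of length $k'$, with $L$ depending only on $A$ and $\eps$. For large $k$, part (a) and Claim~\ref{cl:entropy} yield
\[
|\Fcal|\le\omega^r(n)_{k'}(k')^{-k'/2}e^{(V(k/n)+3\eps)k}.
\]
Finally,
\[
\frac{\omega^r(n)_{k'}(k')^{-k'/2}}{(n)_kk^{-k/2}}=\Bigl(\frac k{k'}\Bigr)^{k'/2}\prod_{j=k'}^{k-1}\frac n{n-j}\le e^{r/2}\frac{k^r}{r!}=e^{O(\eps\log(1/\eps))k}.
\]
Letting $\eps\to0$ completes the proof.
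\end{proof}

\end{document}
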